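# Tight Round Bounds for Approximate Shortest Paths by Low-Sensitivity Congested Clique Algorithms

Claude

*Autonomous unpublished manuscript*

## Abstract

A spanner with $n^{1+1/k}$ edges preserves distances up to a factor $O(k)$, and it can be built in a constant number of congested clique rounds. Broadcasting a linear-size spanner thus gives an $O(\log n)$-approximation of all-pairs shortest paths (APSP). A central open question is whether constant rounds also suffice for a constant approximation. The best known algorithms take $O(\log\log\log n)$ rounds.

We answer this question negatively, in weighted graphs, for algorithms of near-linear *sensitivity*. These are the algorithms in which, for each machine, only about $n$ input edges would change what the machine receives if deleted individually. Message size and local computation are unrestricted. With no unproven assumption, we show:

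- Such algorithms need $\Omega(\log\log\log n)$ rounds to approximate even one distance within a constant factor.
- In $t$ rounds they cannot beat the ratio $\log^{2^{-O(t)}} n$. This matches the entire known tradeoff, up to a constant factor in the number of rounds.
- For distances truncated at $k\le(\log n)^{1/10}$, with sensitivity $n^{1+1/k}$ and polynomially many machines, the optimal $t$-round ratio is $k^{2^{-\Theta(t)}}$ up to a constant factor.

## 1 Introduction & Related Work

In the congested clique model [14], each of $n$ machines holds the edges incident to one vertex of an undirected graph. In each round, it may send $O(\log n)$ bits to every other machine. Spanners are the basic tool for distance computation in this model, since a subgraph with $O(n)$ edges can be delivered to everyone in constant time.

Parter and Yogev [15] constructed $(2k-1)$-spanners of unweighted graphs in $O(\log k)$ rounds. They collect the nearest vertices of every vertex and cluster the dense vertices around a hitting set. Dory, Fischer, Khoury and Leitersdorf [8] obtained stretch $O(k)$ in $O(1)$ rounds, and Chechik and Zhang [6] obtained near-optimal spanners of weighted graphs in $O(1)$ rounds. As a result, $O(\log n)$-approximate APSP takes constant time.

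**Going below the stretch of a spanner.** Constant approximations were first obtained in polylogarithmically many rounds [5], and then in $\mathrm{poly}(\log\log n)$ rounds for unweighted graphs [9]. Bui, Chandra, Chang, Dory and Leitersdorf [4] gave an $O(\log^{2^{-t}}n)$-approximation for weighted graphs in $O(t)$ rounds. This is a constant approximation after $O(\log\log\log n)$ rounds, a bound that Cho, Dory, Maus and de Vos [7] matched deterministically. Question 1.1 of [4] asks whether the ratio and the number of rounds can both be constant.

**Lower bounds for all-to-all communication.** Superconstant lower bounds for arbitrary algorithms face circuit complexity barriers, both in the congested clique [10] and in massively parallel computation (MPC) [17]. It is therefore customary to restrict the algorithm. Beame, Koutris and Suciu [3] treat *tuple-based* algorithms, whose messages after the first round are joins of input tuples. Ghaffari, Kuhn and Uitto [11] treat *component-stable* algorithms, assuming a conjecture on connectivity. The graph lower bounds in these works concern machines with memory polynomially smaller than $n$. They do not apply once a machine can hold a spanner.

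### Our Results and Approach in a Nutshell

We allow $n^c$ machines for any constant $c\ge1$. Of these, $n$ start with the weighted edges incident to their vertex, and the rest start with no input. All machines share a random string. In each round, every machine may send an arbitrarily long message to every other machine. The *view* of a machine consists of its input and the messages it has received, labeled by round and sender. The only restriction is the following.

**Definition 1.** Fix the random string. An edge $e\in G$ is *critical* for a machine if its views on $G$ and on $G-e$ differ. An algorithm has *sensitivity* $S$ if for every $G$, with probability at least $1-1/n$, every machine has at most $S$ critical edges.

A message may summarize a large part of the graph and still have few critical edges. For example, only the edges of one shortest path can be critical for a distance, or for the name of the nearest cluster center.

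An $\alpha$-approximation of a number $d$ is a value in $[d,\alpha d]$. Let $\mathrm{dist}^k(v,w)=\min\{\mathrm{dist}(v,w),k\}$. Our main result concerns a single fixed pair of vertices $s,s'$.

> **Theorem 2.** Let $n$ be sufficiently large in terms of $c$, and let $t\geq1$ and $2\le k\le(\log n)^{1/10}$ be integers. Consider a $t$-round algorithm with $n^c$ machines and sensitivity $n^{1+1/k}$. Suppose that on every $n$-vertex graph with weights in $\{1,\dots,k\}$, the machine of $s$ outputs an $\alpha$-approximation of $\mathrm{dist}(s,s')$ with probability at least $2/3$. Then
> $$\alpha\ \ge\ \frac{k^{10^{-t-1}}}{9(c+1)}.$$
> The same holds with $\mathrm{dist}^k$ in place of $\mathrm{dist}$.

Taking $k=\lfloor(\log n)^{1/10}\rfloor$ gives the statement for the congested clique.

> **Corollary 3.** A $t$-round congested clique algorithm for weighted APSP with sensitivity $\widetilde O(n)$, or even $n\cdot2^{\log^{0.9}n}$, has approximation ratio $\Omega(\log^{10^{-t-2}}n)$. A constant ratio, or even a ratio of $\mathrm{poly}(\log\log n)$, requires $\Omega(\log\log\log n)$ rounds.

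We also show that the strategy of [4] can be carried out with low sensitivity. Theorem 2 is therefore tight in its own model.

> **Theorem 4.** For all integers $t\ge1$ and $2\le k\le\log n$, there is an $O(t)$-round algorithm with polynomially many machines and sensitivity $\widetilde O(n)$ that w.h.p. computes an $O(k^{2^{-t}})$-approximation of $\mathrm{dist}^k$ for all pairs.

The table compares the bounds for weighted APSP.

| | Ratio | #Rounds | Type |
|---|---|---|---|
| Chechik & Zhang [6] | $O(\log n)$ | $O(1)$ | Algorithm |
| Bui et al. [4] | $O(\log^{2^{-t}}n)$ | $O(t)$ | Algorithm |
| Bui et al. [4], Cho et al. [7] | $O(1)$ | $O(\log\log\log n)$ | Algorithm |
| This work | $\Omega(\log^{10^{-t-2}}n)$ | $t$ | Lower bound, sensitivity $\widetilde O(n)$ |
| This work | $O(1)$ | $\Omega(\log\log\log n)$ | Lower bound, sensitivity $\widetilde O(n)$ |

We do not settle the question of [4] for unrestricted algorithms, and our lower bound says nothing about unweighted graphs. Exact counts, sorting ranks and linear sketches can all have high sensitivity. Published algorithms use such subroutines, so we do not claim that they satisfy Definition 1 verbatim. Corollary 3 shows that a faster algorithm would have to rely on high sensitivity.

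**A brief exposition of Bui et al. [4].** Given an $a$-approximation, each vertex identifies a small superset of a ball around it and learns that ball exactly. These balls form a hopset, which is used to find the $n^{1/\sqrt a}$ nearest vertices of every vertex. The graph is then reduced to a skeleton on about $n^{1-1/\sqrt a}$ centers. An $O(\sqrt a)$-spanner of the skeleton is small enough to broadcast. Each phase thus takes a square root of the ratio.

**Our Approach.** We build a graph on which these phases must be performed in sequence. It has levels $0,\dots,t$, and level $i$ has a parameter $x_i$, with $x_{i-1}=x_i^{10}$. Level $i\ge1$ contains many small random bipartite graphs, called *tables*, joined by *links*. A link is not an edge. It is implemented by a route through the tables of level $i-1$, and it is short only if most of the designated edges on that route are present.

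Each table edge of level $i$ is useful only if short links lead to it. There are far more table edges than any machine can depend on. Hence a machine cannot select the useful edges of level $i$ until level $i-1$ has been resolved.

**Handling the Distances.** In an undirected graph, a missing edge can be bypassed. We keep different routes in different tables, so a bypass never moves from one route to another. Each bypass inside a table is long, and a route with half of its edges missing is too long to use.

**Handling the Critical Edges.** We prove that after round $i$, each machine has few critical edges among the level-$i$ edges of the short $s$–$s'$ path. Suppose a machine has many. Each of them is critical through some sender, and by induction these senders depend on few path edges of level $i-1$. We delete all the other path edges of level $i-1$ without the senders noticing. What remains of that level looks like random noise. The level-$i$ edges of the path then look like random table edges, so they are unlikely to be critical.

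Tracking how a computation depends on a planted subgraph is an idea from Rossman's lower bound for constant-depth circuits [16]. Nested hard distributions are familiar from round elimination in broadcast models, e.g., [2]. Varma and Yoshida [19] study the sensitivity of an algorithm's *output* to edge deletions, whereas we bound it for all views.

**Graph Notations.** Weights are positive integers, and logarithms are in base two. For an edge set $Y$, the graph $G-Y$ is obtained by deleting $Y$. We write $G[U]$ for the subgraph induced on $U$. The notation $\widetilde O$ hides factors polylogarithmic in $n$.

**Road-Map.** Section 2 defines the random instance, and Section 3 proves its distance gap. Section 4 bounds the critical edges and proves Theorem 2. Section 5 proves Theorem 4.

## 2 Building the Hard Instance

Throughout Sections 2–4, assume toward a contradiction that an algorithm as in Theorem 2 has $1\le\alpha<k^{10^{-t-1}}/(9(c+1))$. Put $S=n^{1+1/k}$, $\ell=\lfloor\log n\rfloor$ and $\sigma=\lceil\sqrt\ell\rceil$.

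### 2.1 Setting the Parameters

Let $x_t=\lceil8(c+1)\alpha\rceil\ge16$ and $x_{i-1}=x_i^{10}$. The assumption gives $x_0^{10}\le k$, and in particular $t\le\log k$. For $0\le i\le t$, define
$$\tau_i=x_i^5,\qquad q_i=2^{-\ell/x_i^6},\qquad m_i=x_i^7 .$$
Let $P_0=2^\ell$, and for $1\le i\le t$ define
$$B_i=2^{\lceil\ell/x_i\rceil},\qquad \Delta_i=2^{\lfloor\ell/x_i^4\rfloor},\qquad P_i=\frac{P_{i-1}}{2^\sigma B_i},\qquad M_i=P_iB_i\Delta_i .$$
Each $P_i$ is a power of two and is at least $2^{\ell/2}$. Each of $q_i$, $1/\Delta_i$ and $\Delta_i/B_i$ is at most $2^{-\ell^{0.9}}$.

Let $\mu_0=m_0$, and let $\mu_i=(m_i+1)x_i+3m_i+2$ for $i\ge1$. Then $\mu_i\le2x_i^8\le x_i^9$. Put $\lambda_i=\mu_0\cdots\mu_i$ and $\Lambda=\alpha\lambda_t$. Since $x_t\prod_{j>i}x_j^9=x_i$, we have
$$\Lambda\le x_i\lambda_i\ \text{ for all } i,\qquad \Lambda<k,\qquad \sum_{i=0}^t\ \prod_{j\ge i}\mu_j\le k. \tag{1}$$

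The next inequality says that $M_i$ is much larger than the sensitivity.

**Observation 5.** For $1\le i\le t$, it holds that $\ 2^{4k}\,q_{i-1}^{-2\tau_{i-1}}\,S/M_i\le\Delta_i^{-1/2}$.

*Proof.* We have $\log S\le\ell+2+\ell/x_{i-1}$ and $\log q_{i-1}^{-2\tau_{i-1}}=2\ell/x_{i-1}$. Also,
$$\log(P_iB_i)=\ell-i\sigma-\sum_{1\le j<i}\log B_j\ \ge\ \ell-t(\sigma+1)-2\ell/x_{i-1}.$$
So the logarithm of the left side is at most $5\ell/x_i^{10}+\ell^{0.6}-\log\Delta_i\le-\frac12\log\Delta_i$. ∎

### 2.2 Frames, Routes and the Random Graph

For $1\le i\le t$, *frame $i$* is a fixed layered structure on its own set of vertices. It contains pairs of vertices called *links*, which will not be edges. A *hub layer* consists of $P_i$ vertices, labeled by the strings of $\log P_i$ bits. Split the bit positions into $x_i$ blocks, possibly empty, of at most $\log B_i$ bits each. The frame has two kinds of parts.

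- A *butterfly* consists of $x_i+1$ hub layers. A hub of layer $j-1$ is linked to a hub of layer $j$ if their labels agree outside block $j$. There is a unique forward path from any first hub to any last hub.
- A *table layer* lies between two hub layers and has one *table* for each label $p$. The table has $B_i$ left terminals, linked to hub $p$ of the preceding layer. It also has $B_i$ right terminals, linked to hub $p$ of the following layer. A *cell* is a pair consisting of a left and a right terminal of one table.

Frame $i$ consists of $m_i+1$ butterflies, with a table layer between each two consecutive ones. Frame $t+1$ consists of the single link $\{s,s'\}$.

A *route* of frame $i$ is a forward path of links and cells from the first hub layer to the last. It has $m_i$ cells and $\mu_i-m_i-2$ links. It is specified by freely choosing its two end hubs and one cell in each table layer. In a uniformly random route these choices are uniform and independent, so its hub in every layer is uniform.

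Routes are *disjoint* if they share no hub. Disjoint routes also share no link and no table.

Frame $i$ has at most $\mu_i$ hub layers, $\mu_iP_iB_i$ links and $3\mu_iP_iB_i$ vertices. Let $N_i$ be the number of links in frame $i+1$. Then $N_t=1$, and $N_i\le\mu_{i+1}2^{-\sigma}P_i$ for $i<t$. Consequently,
$$\mu_iN_i\le P_i/2. \tag{2}$$

The graph $G$ is generated as follows. The route systems of different frames, the background sets and the coins are all independent.

> **The random graph $G$**
>
> 1. **Routes.** For $1\le i\le t$, assign to each link $f$ of frame $i+1$ a route $R_f$ of frame $i$. The assignment is uniform among those with pairwise disjoint routes. Join the two ends of $f$, one each, to the two end hubs of $R_f$ by *port edges*.
> 2. **Level 0.** For each link $f$ of frame 1, let $R_f$ be a path of $m_0$ potential edges between the ends of $f$, with new inner vertices. These potential edges are the cells of the level-0 route $R_f$.
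> 3. **Background.** In each table layer of frame $i$, make a uniformly random set of exactly $M_i$ cells into edges.
> 4. **Noise.** For $0\le i\le t$, each link $f$ of frame $i+1$ and each $j\le m_i$, toss a coin with success probability $q_i$. On success, make the $j$-th cell of $R_f$ an edge.
> 5. **Active links.** A link is *active* if it lies on an assigned route, or if it is $\{s,s'\}$. For each active link $f$, make all cells of $R_f$ into edges.

Edges on level-0 routes have level 0 and weight 1. For $i\ge1$, the table edges of frame $i$ and the port edges of its routes have level $i$ and weight $\lambda_{i-1}\le k$. There are at most $k^{O(1)}2^{\ell-\sigma}\le n$ vertices, and we pad with isolated vertices.

Note that the links on $R_f$ are active even when $f$ is not.

**The planted path.** Let $\mathcal T_t=\{R_{\{s,s'\}}\}$. Let $\mathcal T_{i-1}$ consist of the routes $R_f$ for all links $f$ on routes of $\mathcal T_i$. Let $Z_i$ be the set of cells on the routes of $\mathcal T_i$, all of which are edges of $G$. Write $Z_{\ge i}=\bigcup_{j\ge i}Z_j$ and $Z=Z_{\ge0}$. By (1), $|Z|\le k$.

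Each cell of $Z$ has an *address*, namely the sequence of positions along routes that leads to it from the top route. The set of addresses is not random.

We will show that the algorithm cannot distinguish $G$ from $G^-=G-Z_t$.

## 3 Handling the Distances

**Lemma 6.** Always $\mathrm{dist}_G(s,s')\le\lambda_t$. With probability $1-o(1)$, $\mathrm{dist}_{G^-}(s,s')>\Lambda$.

For $i\geq 1$, call a cell of an assigned level-$i$ route *slow* if its coin fails and the background has no path of at most $4x_i^2$ edges between its terminals. A level-0 cell is slow if its coin fails.

**Claim 7.** With probability $1-o(1)$, at least half of the cells of every assigned route are slow.

*Proof.* Condition on the routes, and omit the level subscript. Any $j$ given cells all lie in the background with probability at most $(\Delta/B)^j$. So a short background path between two given terminals exists with probability at most
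$$\sum_{j\le4x^2}B^{j-1}(\Delta/B)^j\ \le\ 4x^2\,2^{4\ell/x^2-\ell/x}\ \le\ q .$$
A cell therefore fails to be slow with probability at most $2q$. These events are independent along a route, since its cells use different coins and different table layers. A route violates the claim with probability at most $2^m(2q)^{m/2}\le q^{m/4}\le n^{-3}$. There are at most $n$ assigned routes. ∎

Assume that this event holds. In the next claim, regard $\{s,s'\}$ as inactive.

**Claim 8.** Let $0\le i\le t$. Let $Q$ be a simple path in $G^-$ of length at most $\Lambda$, using only edges of level at most $i$. Suppose that its two ends, and none of its inner vertices, belong to frame $i+1$. Then its ends form an active link.

*Proof.* We use induction on $i$. For $i=0$, the path $Q$ must be an entire route $R_f$. If $f$ is inactive, the slow cells of $R_f$ are missing, so $f$ is active.

Let $i\ge1$. The first and last edges of $Q$ are level-$i$ port edges. Cut the rest of $Q$ at the vertices of frame $i$. Each piece is either a table edge of frame $i$ or a path of lower-level edges. By induction, a piece of the second kind joins the ends of an active link of frame $i$.

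For an assigned route $R$ of frame $i$, consider its hubs together with all terminals of its tables. These vertex sets are disjoint for different routes, and no table edge or active link leaves such a set. Thus the inner part of $Q$ visits frame $i$ only within the set of one route $R_f$. It follows that $Q$ uses both port edges of $R_f$, and that its ends form the link $f$.

The only active links at a table of $R_f$ are the two links at the terminals of its cell. So $Q$ connects these terminals by edges of that table. The only possible edges there are background edges and the cell itself. If $f$ were inactive, its slow cells would be missing, and the length of $Q$ would exceed
$$\frac{m_i}{2}\cdot4x_i^2\cdot\lambda_{i-1}=2x_i^9\lambda_{i-1}\ \ge\ x_i\lambda_i\ \ge\ \Lambda .$$
Hence $f$ is active. ∎

*Proof of Lemma 6.* By induction on $i$, the ends of an active link $f$ of frame $i+1$ are at distance at most $\lambda_i$ in $G$. Indeed, $R_f$ and its port edges give $\mu_i$ steps, each of length at most $\lambda_{i-1}$. This proves the first statement. The second is Claim 8 with $i=t$. ∎

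## 4 Handling the Critical Edges

For a graph $H$, let $K_j^r(H)$ be the set of edges whose deletion changes the view of machine $j$ after $r$ rounds. Views only accumulate, so all these edges are critical in the sense of Definition 1. Probabilities are taken over $G$ and the algorithm's random string. We use the following events.

- $\mathcal C$: no cell of $Z$ belongs to the background.
- $\mathcal G$: the event $\mathcal C$ holds, and every machine has at most $S$ critical edges on each graph $G-Y$ with $Y\subseteq Z$.
- $\mathcal B(r,j,\tau)$: there is $Y\subseteq Z_{\ge r}$ with $|K_j^r(G-Y)\cap Z_r|\ge\tau$.
- $\mathcal E_r$: the event $\mathcal B(r,j,\tau_r)$ holds for no machine $j$.

A union bound gives $\Pr[\neg\mathcal G]\le k2^{-\ell^{0.9}}+2^k/n=o(1)$. The event $\mathcal E_0$ always holds, since a vertex is incident to at most two edges of $Z_0$. The next lemma advances by one round and one level.

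**Lemma 9.** For every $1\le i\le t$, every machine $j$ and every integer $\tau\ge1$,
$$\Pr[\mathcal G\wedge\mathcal E_{i-1}\wedge\mathcal B(i,j,\tau)]\ \le\ \Delta_i^{-\tau/2}.$$

*Proof.* Fix the algorithm's random string.

**Deleting what the senders do not notice.** Suppose that the three events hold. Choose $Y\subseteq Z_{\ge i}$ and a set $X\subseteq K_j^i(G-Y)\cap Z_i$ of size $\tau$.

For each $e\in X$, some part of the view of $j$ differs between $G-Y$ and $G-Y-e$. That part is either a message of round $i$ or the earlier view of $j$. In both cases it is a function of the view of a single machine $j(e)$ after $i-1$ rounds.

Start with $H=G-Y$. As long as $H$ has an edge of $Z_{i-1}$ outside
$$\bigcup_{e\in X}\Big(K^{i-1}_{j(e)}(H)\cup K^{i-1}_{j(e)}(H-e)\Big),$$
delete one such edge from $H$ and recompute the union. For every $e\in X$, a deletion preserves the views of $j(e)$ after $i-1$ rounds on both $H$ and $H-e$. Hence $X\subseteq K_j^i(H)$ holds throughout.

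Let $A$ be the set of edges of $Z_{i-1}$ left at the end. The final graphs $H$ and $H-e$ are obtained from $G$ by deleting subsets of $Z_{\ge i-1}$. So $\mathcal E_{i-1}$ gives $|A|\le2\tau\tau_{i-1}$.

For a graph $F$, let $\mathcal F(F)$ denote the condition
$$X\subseteq K_j^i(F)\quad\text{and}\quad|K_j^i(F)|\le S .$$
We have shown that $\mathcal F(H)$ holds for $H=G-Y-(Z_{i-1}\setminus A)$. The sets $X,Y,A$ are disjoint, so there are at most $4^k$ choices for their addresses. Fix one choice with $|X|=\tau$ and $|A|\le2\tau\tau_{i-1}$. It remains to bound $\Pr[\mathcal C\wedge\mathcal F(H)]$.

**Turning the remaining edges into noise.** Build a graph $G'$ from the same random choices as $G$, but declare all links on routes of $\mathcal T_i$ inactive. The only effect is that Step 5 no longer adds the cells of $Z_{i-1}$.

Condition on all random choices except the coins of the cells of $Z_{i-1}$. These coins have no effect on $G$, so both $H$ and $\mathcal C$ are determined. With probability at least $q_{i-1}^{|A|}(1-q_{i-1})^k\ge q_{i-1}^{|A|}/2$, exactly the coins of $A$ succeed. If this happens and $\mathcal C$ holds, then $G'-Y=H$. Therefore
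$$\Pr[\mathcal C\wedge\mathcal F(H)]\ \le\ 2q_{i-1}^{-|A|}\,\Pr[\mathcal C_i\wedge\mathcal F(G'-Y)], \tag{3}$$
where $\mathcal C_i$ is the event that the cells of $Z_i$ are distinct and outside the background.

**Hiding the planted cells in the background.** To bound the right side of (3), condition on all random choices except the routes of $\mathcal T_i$ and the background of frame $i$. This fixes $Z_{\ge i+1}$. It also fixes which links of frame $i$ are active in $G'$, namely those on routes outside $\mathcal T_i$. Hence it fixes all edges of $G'$ below level $i$. The graph $G'$ now depends on the routes of $\mathcal T_i$ only through their end hubs and their cells.

These routes are distributed as independent uniform routes, conditioned on being disjoint from each other and from the fixed routes. By (2), a uniform route meets a given collection of at most $N_i$ routes with probability at most $\mu_iN_i/P_i\le1/2$. Since $|\mathcal T_i|\le k$, the conditioning event has probability at least $2^{-k}$. At the cost of a factor $2^k$, we may therefore take the routes to be independent and uniform. We still form $G'$ by adding their port edges, their cells and the background to the fixed edges.

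In this experiment, the cells of $Z_i$ are independent and uniform in their table layers. They are also independent of the end hubs and of the background. Condition on the end hubs and on $\mathcal C_i$. In each table layer, condition also on the *union* of the background and the cells of $Z_i$. This determines $G'$.

By symmetry, the cells of $Z_i$ in each layer now form a uniformly random sequence of distinct elements of that union. Reveal the cells of $Y\cap Z_i$. This determines $G'-Y$, and hence the set $K_j^i(G'-Y)$. If that set has more than $S$ elements, then $\mathcal F(G'-Y)$ fails. Otherwise, reveal the cells of $X$ one at a time. Each is uniform among at least $M_i$ candidates, so it lies in the set with probability at most $S/M_i$. Thus
$$\Pr[\mathcal C_i\wedge\mathcal F(G'-Y)]\ \le\ 2^k(S/M_i)^\tau. \tag{4}$$

Combine (3) and (4), and sum over the addresses. By Observation 5, the total is at most
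$$4^k\cdot2q_{i-1}^{-2\tau\tau_{i-1}}\cdot2^k\,(S/M_i)^\tau\ \le\ \Big(2^{4k}q_{i-1}^{-2\tau_{i-1}}S/M_i\Big)^\tau\ \le\ \Delta_i^{-\tau/2}.$$
∎

**Proof of Theorem 2.** We have $\Delta_i^{-\tau_i/2}\le2^{-x_i\ell/4}\le n^{-c-1}$. Lemma 9 and a union bound over the machines give $\Pr[\mathcal G\wedge\mathcal E_{i-1}\wedge\neg\mathcal E_i]\le1/n$. So $\mathcal G\wedge\mathcal E_{t-1}$ holds with probability $1-o(1)$.

Apply Lemma 9 once more, with $i=t$, $\tau=1$ and the machine of $s$. With probability $1-o(1)$, no edge of $Z_t$ is critical for this machine on any graph $G-Y$ with $Y\subseteq Z_t$. Deleting the edges of $Z_t$ one at a time then leaves its view unchanged. So it gives the same output on $G$ and on $G^-$.

On the other hand, both outputs are correct with probability at least $1/3$. By Lemma 6, a correct output on $G$ is at most $\alpha\lambda_t=\Lambda$. Except with probability $o(1)$, a correct output on $G^-$ exceeds $\Lambda$. This is a contradiction. Since $\Lambda<k$, the same argument applies to $\mathrm{dist}^k$. ∎

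## 5 Matching the Bound with Low Sensitivity

We now prove Theorem 4. The sequence of hopset, nearest vertices, skeleton and spanner is that of Bui et al. [4]. Our task is to implement it with few critical edges. For this we replace lists of nearest vertices by the bunches of Thorup and Zwick [18], and we compute only minima.

Let $G^+$ be $G$ together with a publicly known edge of weight $k$ between every pair of vertices, keeping the lighter of parallel edges. Its metric is $d=\mathrm{dist}^k$.

### 5.1 Minimum Queries

The *board* is the collection of messages that are sent to all machines. A message is a *minimum query* if it has the following form. The random string and the earlier board determine a family of edge sets of polylogarithmic size, each with a value. The message is the least value of a set contained in $G$, and nothing is sent if there is no such set.

**Observation 10.** If all messages are minimum queries and w.h.p. each machine receives $\widetilde O(n)$ of them, then the sensitivity is $\widetilde O(n)$.

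*Proof.* Fix a machine, and choose one minimizing set for each message that it receives, including the board. Delete an edge outside these sets and outside the machine's input. By induction on the rounds, the board is unchanged, and so are the families. Each chosen minimizer survives, and no new set becomes present. Hence the view is unchanged. ∎

Every message below is the weight of a lightest walk in a family determined by the board, possibly with a label or a threshold, or is a selection among such walks by a public order. All these walks have polylogarithmic weight. So all messages are minimum queries, on every input. A minimum of $n^{O(1)}$ values is computed in $O(1)$ rounds by a tree of machines with fan-in $n$.

We first need a spanner construction. It combines degree classes, as in [8, 12], with sampling and filtering, as in [13].

**Lemma 11.** Let $J$ be a graph on $N\le n$ nodes whose weights are at most $4k$ and are available as minimum queries. For every integer $h\ge2$, in $O(1)$ rounds one can w.h.p. put $\widetilde O(N^{1+1/h})$ messages on the board that determine an $O(h)$-approximation of all distances in $J$.

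*Proof.* In parallel for each power of two $\theta\le8k$, consider the unweighted graph of edges with weight at most $\theta$. Order the nodes randomly. Each node $v$ publishes the earliest node $p(v)$ in its closed neighborhood. Let $\kappa(v)$ be the rank of $p(v)$, rounded up to a power of two. W.h.p. $\deg(v)=O(N\log n/\kappa(v))$.

The *class* of an edge $vw$ is $\max\{\kappa(v),\kappa(w)\}$, and its *image* is $p(v)p(w)$. Class $\kappa$ has $O(N^2\log n/\kappa)$ edges, and their images lie on the first $\kappa$ nodes. Publish each of these edges with probability $\min\{1,\kappa/N\}$, for $\widetilde O(N)$ messages in total. All machines compute the same $(2h-1)$-spanner of the sampled images, with $O(\kappa^{1+1/h})$ edges [1]. Then publish every edge of the class whose image is not spanned within $2h-1$ hops.

There are $\exp(O(\kappa^{1+1/h}\log n))$ candidate spanners. Let $C$ be a large constant. By a union bound, w.h.p. every candidate that misses more than $CN\kappa^{1/h}\log n$ edges also misses a sampled edge. So the last step publishes $\widetilde O(N^{1+1/h})$ edges.

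Every edge of weight at most $\theta$ is now spanned by at most $3(2h-1)+2$ published edges, counting the edges $vp(v)$. Giving these published edges weight $\theta$ proves the lemma. ∎

### 5.2 Improving the Approximation

A *state of quality $a$* consists of a public set of centers and the following information.

- The board holds, for each $v$, a nearest center $c(v)$ and the distance $r(v)=d(v,c(v))$.
- Machine $v$ knows $d(v,w)$ for all $w$ in its *bunch* $\{w: d(v,w)<r(v)\}$.
- The board determines estimates $\delta$ with $d(v,w)\le\delta(v,w)\le a\,(d(v,w)+r(v))$.

A state gives a $2a$-approximation: use the exact value inside the bunch and $\delta$ outside it. Initially all vertices are centers and $\delta(v,w)=k$ for $v\ne w$. This state has quality $k$.

**Lemma 12.** Given a state of quality $a$ and an integer $2\le h\le\log n$, one can w.h.p. compute a state of quality $O(h)$ in $O(1+\log_h(a\log k))$ rounds. Each machine receives $\widetilde O(n)$ messages per round.

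*Proof.* Sample new centers independently with probability $\min\{1,Cn^{-1/h}\log n\}$. Let $r'(v)$ be the distance from $v$ to the new centers.

**The hopset.** Let $\rho(v)$ be the $\lceil\sqrt n\rceil$-th smallest value of $\delta(v,\cdot)$, and let $U(v)=\{w:\delta(v,w)<\rho(v)\}\cup\{v\}$. W.h.p. $r'(v)\le\rho(v)$ for all $v$.

Machine $v$ collects the $O(n)$ edges of $G[U(v)]$. It gives each arc $(v,w)$ the least of the following weights, where available: the edge weight in $G^+$, the known bunch distance, and the distance in $G^+[U(v)]$.

This weight equals $d(v,w)$ whenever $d(v,w)<\rho(v)/(2a)$. Indeed, if $r(v)\ge\rho(v)/(2a)$, then $w$ is in the bunch. Otherwise every vertex at distance less than $\rho(v)/(2a)$ from $v$ belongs to $U(v)$.

Suppose that $d(v,w)\le r'(v)$. Each vertex $y$ on a shortest $v$–$w$ path satisfies $d(y,w)\le r'(y)\le\rho(y)$. From $y$, one exact arc followed by one edge advances along the path by at least $d(y,w)/(2a)$. Hence $d(v,w)$ is attained by a walk of at most $\beta=O(a\log k)$ arcs.

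**The new bunches.** Let $d_j(v,w)$ be the least weight of a walk with at most $h^j$ arcs. Let $r_j(v)$ be the minimum of $d_j(v,\cdot)$ over the new centers. Call $(v,w)$ *$j$-short* if $d_j(v,w)<r_j(v)$. The function $d_j$ is independent of the new centers, so w.h.p. there are $O(n^{1+1/h})$ such pairs.

We maintain the values of the $j$-short pairs, and we keep each $r_j(v)$ on the board with a center attaining it. For $j=0$ this is immediate. To advance, color the ordered pairs randomly with $\lceil n^{1/h}\rceil$ colors. Assign one machine to each sequence of $h$ colors, using at most $n^2$ machines. Each receives the $\widetilde O(n)$ short pairs of its colors. Every walk of at most $h$ short pairs is then known to some machine.

An optimal walk for a $(j+1)$-short pair splits into at most $h$ pieces, each with at most $h^j$ arcs. Every piece is $j$-short. Otherwise, going to a center from the start of that piece would show that the whole pair is not short.

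Similarly, cut an optimal walk for $r_{j+1}(v)$ at its first piece that is not short. This expresses $r_{j+1}(v)$ as the weight of at most $h-1$ short pairs plus one value $r_j(y)$. Taking minima over the machines therefore gives the data for $j+1$. Once $h^j\ge\beta$, we have the values $r'(v)$, nearest centers $c'(v)$, and the new bunches.

**The skeleton.** Define a graph $J$ on the new centers. Take every vertex $v$, every $y$ equal to $v$ or in its new bunch, and every edge $yz$ of $G^+$. Join $c'(v)$ to $c'(z)$ with weight
$$r'(v)+d(v,y)+\mathrm{weight}(yz)+r'(z).$$
Discard loops and keep the lightest parallel edge. These weights are at most $4k$, and they are computed by minima in $O(1)$ rounds.

Follow a shortest path from $w$ to $v$. From the current vertex $y$, jump to the first later vertex $z$ with $d(y,z)\ge r'(y)$. The corresponding edge of $J$ has weight at most $4d(y,z)$. If there is no such $z$, jump to $v$, at cost at most $2d(y,v)+2r'(v)$. Thus
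$$\mathrm{dist}_J(c'(v),c'(w))\le4d(v,w)+2r'(v).$$

The graph $J$ has $N=\widetilde O(n^{1-1/h})$ nodes, so Lemma 11 publishes $\widetilde O(n)$ messages. Let $\delta'(v,w)$ be the resulting estimate for the pair $c'(v),c'(w)$, plus $r'(v)+r'(w)$. This is at least $d(v,w)$. Since $r'(w)\le r'(v)+d(v,w)$, the new state has quality $O(h)$. ∎

**Proof of Theorem 4.** In phase $j=1,\dots,t$, apply Lemma 12 with $h_j=\lceil k^{2^{-j}}\rceil$. The preceding state has quality $O(h_j^2)$, so the phase takes $O(1)$ rounds as long as $h_j\ge\log k$. If this holds in all $t$ phases, the final ratio is $O(k^{2^{-t}})$.

Otherwise $t=\Omega(\log\log k)$. At the first phase with $h_j<\log k$, use $h=2$ instead and stop. The preceding quality is $O(\log^2k)$. So this phase takes $O(1+\log\log k)=O(t)$ rounds and gives a constant ratio. In both cases, Observation 10 bounds the sensitivity by $\widetilde O(n)$. ∎
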